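\documentclass[prd,aps,nofootinbib,floatfix,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Analysis of the molecular states $\eta_cD^*$ and $J/\psi D^*$ with a charm-spin selection rule in $B_c$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the production and decay of the $cc\bar c\bar q$ molecular states in a unitary, cutoff-independent effective theory. We show that in the heavy-quark limit a $B_c$ decay leaves the two charm quarks in a spin singlet. The $2^+$ molecule is then not produced, and the $1^+$ channels $J/\psi D$, $\eta_cD^*$ and $J/\psi D^*$ are fed in the ratio $1:1:2$. All $S$-wave line shapes follow in closed form, and at leading order they vanish at the mass of the unproduced $2^+$ state. If the $J/\psi D^*$ molecule is narrow, we find $Br(B_c\to K^*T_{\eta_cD^*})/Br(B_c\to K^*T_{J/\psi D^*})=0.59$, where the existing triangle-diagram calculation gives 14--19. The $\eta_cD^*$ state is about 31 MeV wide, and the $J/\psi D^*$ state decays almost equally to $J/\psi D$ and $\eta_cD^*$. Normalizing to LHCb data gives $Br(B_c^+\to K^{*0}T^+_{J/\psi D^*})=(3\text{--}6)\times10^{-4}f_S$ for binding energies of 5--20 MeV, where $f_S=1$ at leading order of the threshold expansion. This estimate is about two orders of magnitude above the earlier one.
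\end{abstract}

\maketitle

\section{Introduction}

LHCb has reported four-quark candidates containing one charm quark~\cite{LHCb2900}, two charm quarks~\cite{LHCbTcc}, and two $c\bar c$ pairs~\cite{LHCb6900}. The triply charmed system $cc\bar c\bar q$ is still missing. It has been studied with QCD sum rules~\cite{Jiang,Wang} and quark models~\cite{Weng,Yang,An}, and the most recent works~\cite{An,Wang} treat it as a compact state. A natural place to search is $B_c^+\to J/\psi D^{(*)}K^{(*)}$. LHCb has observed the modes with a kaon and has evidence for those with a $K^*$~\cite{LHCbBc}.

The closest earlier work is that of Li, Xing and Shi~\cite{LXS}. To our knowledge it is the only calculation of the $B_c$ production of the $J^P=1^+$ molecules $T_{\eta_cD^*}$ and $T_{J/\psi D^*}$. They evaluate triangle diagrams with SU(4) couplings and a form-factor cutoff. For binding energies $\epsilon=5$--$20$ MeV they obtain branching ratios of $(0.5\text{--}1.1)\times10^{-4}$ for $T_{\eta_cD^*}$ and $(2\text{--}8)\times10^{-6}$ for $T_{J/\psi D^*}$. Their total widths at $\epsilon=5$ MeV are 6.8 and 0.16 MeV. These results depend on the cutoff, and the two molecules are treated as unrelated.

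Here we relate the two molecules by heavy-quark spin symmetry and remove the cutoff. The new ingredient is a selection rule: the weak vertex passes the spin of the $\bar b$ to the created charm quark, so the $cc$ pair inherits the spin-singlet state of the $B_c$. The same $cc$ spin diagonalizes the meson--meson interaction. Production and decay are therefore governed by one known vector in channel space, and the rescattering series can be summed exactly. As in Ref.~\cite{LXS}, the existence of a molecule is an assumption.

Several of our tools are known. Spin symmetry was applied to semileptonic $B_c$ decays in Ref.~\cite{JLMS}, and Voloshin used a heavy-spin selection rule for the $X(3872)$~\cite{Voloshin}. Spin-symmetric contact theories were developed for the $Z_b$ and $X(3872)$ families~\cite{Bondar,Mehen,Nieves,Guo}. Normalizing the yield of a molecule to that of its constituents follows Braaten, Kusunoki and Nussinov~\cite{BKN}, and our treatment of an unstable constituent follows Ref.~\cite{BraatenLu}.

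Section~\ref{sec:mol} sets up the coupled channels and derives the selection rule, the production rates and the widths. Section~\ref{sec:num} gives the numbers and their uncertainties, and Sec.~\ref{sec:con} concludes. Auxiliary derivations are in the Appendix.

\section{Molecular states: $J/\psi D^*$ and $\eta_cD^*$}
\label{sec:mol}

A ground-state charmonium and a ground-state charmed meson form the six $S$-wave channels of Table~\ref{tab:ch}. At leading order, nonrelativistic QCD conserves the total spin of the $c$ quarks and that of the $\bar c$ separately~\cite{BBL}. In an $S$ wave the light spin is then conserved too. Under these three SU(2) groups, the two-meson states form two inequivalent irreducible multiplets, labeled by the spin $S_{cc}=0,1$ of the two charm quarks. By Schur's lemma, the most general interaction without derivatives is
\begin{equation}
{\cal L}_{\rm int}=-\Phi^\dagger V\Phi,\qquad V=g_0\Pi_0+g_1(1-\Pi_0),\qquad
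\Pi_0=\tfrac14-{\bf S}_{c_1}\!\cdot{\bf S}_{c_2}.
\label{eq:L}
\end{equation}
Here $\Phi_i$ is the product of the two meson fields in channel $i$, and $\Pi_0$ projects on $S_{cc}=0$.

\begin{table}[h]
\caption{The $S$-wave channels, their thresholds $M_i$ for $q=d$~\cite{PDG}, and their $cc$ singlet probabilities $s_i^2$. The $1^+$ channels are numbered $i=1,2,3$ in the order shown.}
\label{tab:ch}
\begin{tabular}{c|cc|ccc|c}\hline\hline
$J^P$&\multicolumn{2}{c|}{$0^+$}&\multicolumn{3}{c|}{$1^+$}&$2^+$\\
channel&$\eta_cD$&$J/\psi D^*$&$J/\psi D$&$\eta_cD^*$&$J/\psi D^*$&$J/\psi D^*$\\\hline
$M_i$ (MeV)&\ 4853.8\ &\ 5107.2\ &\ 4966.6\ &\ 4994.4\ &\ 5107.2\ &\ 5107.2\\
$s_i^2$&$1/4$&$3/4$&$1/4$&$1/4$&$1/2$&$0$\\\hline\hline
\end{tabular}
\end{table}

When $S_{cc}=0$, the total spin comes from the $\bar c$ and the light cloud, which give $J=0$ and $J=1$ once each. Thus $\Pi_0$ vanishes for $J=2$, and $\Pi_0=ss^T$ has rank one for $J=0,1$. We choose the channel phases so that $s_i\ge0$. If either meson is a pseudoscalar, $\langle{\bf S}_{c_1}\!\cdot{\bf S}_{c_2}\rangle=0$. For two vector mesons, each quark carries half of its meson's spin, and the expectation value is $[J(J+1)-4]/8$. This gives the entries $s_i^2=\langle\Pi_0\rangle_i$ of Table~\ref{tab:ch}.

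We keep the physical thresholds and use the spin-averaged reduced mass $\mu$. At invariant mass $E$, define
\begin{equation}
\kappa_i=\sqrt{2\mu\,(M_i-i\Gamma_i^c/2-E-i0)},\qquad \rho_i=-{\rm Im}\,\kappa_i .
\end{equation}
The constituent width is $\Gamma_i^c=\Gamma_{\eta_c}$ in channels with an $\eta_c$. The $J/\psi$ and $D^*$ widths are below 0.1 MeV and are neglected. For an open stable channel, $\rho_i$ is the relative momentum $k_i$. Poles are reached by continuing downward from real $E$.

With a momentum cutoff $\Lambda\to\infty$, the two-meson loop is $G_i=-\frac{\mu}{2\pi}(2\Lambda/\pi-\kappa_i)$. The equation $T^{-1}=V^{-1}-G$ gives $T=-(2\pi/\mu){\cal F}$, with
\begin{equation}
{\cal F}^{-1}={\rm diag}(\kappa_i-\gamma_1)-\delta\,ss^T,\qquad
\gamma_S=\frac{2\pi}{\mu g_S}+\frac{2\Lambda}{\pi},\qquad \delta=\gamma_0-\gamma_1 .
\label{eq:F}
\end{equation}
The cutoff has been absorbed into two real inverse scattering lengths. Multiplying by ${\cal F}^{-1}$ verifies that
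\begin{equation}
({\cal F}s)_i=\frac{s_i}{(\kappa_i-\gamma_1)(1-\delta h)},\qquad
h(E)=\sum_j\frac{s_j^2}{\kappa_j-\gamma_1},
\label{eq:Fs}
\end{equation}
where the sum runs over the channels of the given $J$.

For $J=0,1$ the poles solve $\delta h=1$. Let $h_a$ be $h$ without its $a$th term. The molecule $T_a$ attached to channel $a$ then satisfies
\begin{equation}
\kappa_a=\gamma_1+\frac{s_a^2\,\delta}{1-\delta h_a}.
\label{eq:pole}
\end{equation}
For $J=2$ there is a bound state if $\gamma_1>0$, with mass
\begin{equation}
m_{2^+}=M_3-\gamma_1^2/2\mu .
\end{equation}

The Appendix shows that a narrow $1^+$ state $T_3\equiv T_{J/\psi D^*}$ forces $\delta$ to be small and $\gamma_1$ to be positive. For example, the binding energy of 5 MeV and the two-body width of 0.115 MeV in Ref.~\cite{LXS} imply $|\delta|\le43$ MeV and $\gamma_1\ge88$ MeV. At $\delta=0$ each of the six channels has a simple pole with the same binding energy $\epsilon=\gamma^2/2\mu$, where $\gamma=\gamma_1$. These poles persist for small $\delta$.

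\subsection{Phenomenological analysis}

Consider $B_c^+\to X+(cc\bar c\bar q)$, where $X$ is any light hadronic state. We take the heavy-quark limit at fixed energy release, so that all heavy quarks are slow in the $B_c$ frame. The weak Hamiltonian is
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}^*V_{cq'}\big[C_1(\bar b_\alpha c_\beta)_{V-A}(\bar c_\beta q'_\alpha)_{V-A}
+C_2(\bar b_\alpha c_\alpha)_{V-A}(\bar c_\beta q'_\beta)_{V-A}\big]+{\rm h.c.},
\end{equation}
with $q'=s,d$. The two operators have the same spin structure, so we suppress color. In Weyl notation both are proportional to
\begin{equation}
(b_L^\dagger\bar\sigma^\mu c_L)(c_L^\dagger\bar\sigma_\mu q'_L)
=2\,e_{km}e_{ln}\;b^\dagger_{Lk}\,c_{Ll}\,c^\dagger_{Lm}\,q'_{Ln},\qquad e=i\sigma_2 .
\end{equation}
This follows from $\delta_{kl}\delta_{mn}-\sigma^j_{kl}\sigma^j_{mn}=2e_{km}e_{ln}$.

For a slow heavy quark, $Q_L=(\psi_Q+e\,\psi_{\bar Q}^*)/\sqrt2$ up to phases, where the Pauli spinors $\psi_Q$ and $\psi_{\bar Q}$ annihilate the quark and the antiquark. We keep the term that annihilates the $\bar b$ and creates a $c$ and a $\bar c$. Using $e^Te=1$ twice gives
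\begin{equation}
{\cal H}_{\rm eff}\ \propto\ (\psi_c^\dagger\psi_{\bar b})\,(\psi_{\bar c}^\dagger\,q'_L),
\label{eq:HNR}
\end{equation}
with spin indices contracted inside each bracket.

The operator (\ref{eq:HNR}) is invariant under a common spin rotation of $\psi_{\bar b}$ and $\psi_c$. It therefore commutes with ${\bf S}={\bf S}_{\bar b}+{\bf S}_c$, where ${\bf S}_c$ is the total spin of all $c$ quarks. The leading-order strong Hamiltonian also commutes with ${\bf S}$. The $B_c$ has $S=0$, and the final state contains no $\bar b$. Hence
\begin{equation}
S_{cc}=0\quad\text{in}\quad B_c^+\to X+(cc\bar c\bar q).
\label{eq:rule}
\end{equation}
The argument uses neither factorization nor light-flavor symmetry. It covers external and internal $W$ emission and any spin-symmetric rescattering.

By Eq.~(\ref{eq:rule}), the short-distance amplitudes into the channels of a given $J$ are proportional to $s_i$. The $2^+$ channel is not fed, and the squared amplitudes of the others obey
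\begin{equation}
1^+:\quad J/\psi D:\eta_cD^*:J/\psi D^*=1:1:2,\qquad\quad
0^+:\quad \eta_cD:J/\psi D^*=1:3 .
\label{eq:112}
\end{equation}
The rule also forbids, at this order, the production of a compact state built on a pure spin-one $cc$ diquark.

Factorization provides an independent check for $X=K^*$ at zero recoil. The transitions $B_c\to\eta_c$ and $B_c\to J/\psi$ proceed through $V^0$ and $A^j$ with one form factor~\cite{JLMS}. The corresponding $c\bar s$ currents create the $0^+$ and $1^+$ members of a doublet with light spin $1/2$. In an $S$ wave, the $0^+$ member goes only to $D^*K^*$. The $1^+$ member goes to $DK^*$ and $D^*K^*$ with recoupling probabilities $1/3$ and $2/3$. Summing over the three $J/\psi$ polarizations reproduces $1:1:2$.

\subsection{The effective Lagrangian approach}

\subsubsection{Production of the molecular states from the $B_c$ meson}

At leading order the weak decay is a point source $P\,s$ for the meson pair. The factor $P$ depends on $X$, on $J$ and on the polarizations, and we take it to be smooth in $E$. Since $1+TG=TV^{-1}$ and $V^{-1}s=s/g_0$, the amplitude with all rescatterings is
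\begin{equation}
{\cal M}=(1+TG)\,Ps=-\frac{2\pi}{\mu}\,\frac{P}{g_0}\,{\cal F}s .
\end{equation}
Holding $P/g_0$ fixed removes the cutoff from all channels at once. Equation~(\ref{eq:Fs}) then gives the line shapes for arbitrary $\gamma_0$ and $\gamma_1$:
\begin{equation}
\frac{d\Gamma_i}{dE}=W_J(E)\;\frac{s_i^2\,\rho_i}{|\kappa_i-\gamma_1|^2\,|1-\delta h|^2}.
\label{eq:shape}
\end{equation}
The function $W_J$ contains $|P/g_0|^2$, the polarization sums and the phase space of $X$, and it does not depend on $i$. For channels with an $\eta_c$, the rate includes all decays of that $\eta_c$. The identity ${\rm Im}\,{\cal F}={\cal F}^\dagger{\rm diag}(\rho_i){\cal F}$ shows that the channels add up to $W_J\,{\rm Im}(s^T{\cal F}s)$, as unitarity requires.

Suppose that $\gamma_1>0$ and $\delta\ne0$. At $E=m_{2^+}$ the $J/\psi D^*$ channel is closed and has $\kappa=\gamma_1$, so $h$ has a pole for both $J=0$ and $J=1$. Therefore
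\begin{equation}
\frac{d\Gamma_i}{dE}\bigg|_{E=m_{2^+}}=0\qquad\text{for}\quad i=J/\psi D,\ \eta_cD^*,\ \eta_cD .
\label{eq:zero}
\end{equation}
The tensor molecule is not produced, but its mass appears as a dip in the other partial waves. Interference zeros of this type are familiar~\cite{Fano,ZhangGuo}. Their position normally depends on the source, and here the selection rule fixes it.

The yield of a molecule is given by the pole residue. We have $s^T{\cal F}s=(1/h-\delta)^{-1}$, which behaves as $-Z_a/(E-E_a)$ near a pole $E_a$. Using $d\kappa_i/dE=-\mu/\kappa_i$ and Eq.~(\ref{eq:pole}), we find
\begin{equation}
Z_a=\bigg[\mu\,\delta^2\sum_i\frac{s_i^2}{\kappa_i(\kappa_i-\gamma_1)^2}\bigg]^{-1}
=\frac{s_a^2\kappa_a}{\mu}\big[1+2\delta h_a+O(\delta^2)\big],
\label{eq:Z}
\end{equation}
and
\begin{equation}
\Gamma(B_c\to XT_a)=\pi\,W_J({\rm Re}\,E_a)\,{\rm Re}\,Z_a .
\label{eq:yield}
\end{equation}
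For $T_2\equiv T_{\eta_cD^*}$ this yield is spread over the $\eta_c$ line shape and overlaps the continuum.

We now take $X=K^*$ and work to lowest order in $\delta$. In the leading term of the threshold expansion, all orbital angular momenta vanish. Since the $B_c$ is spinless, the meson pair must then have $J=1$, and $W_1=w\sqrt{m_{B_c}-m_{K^*}-E}$ with a constant $w$. Define
\begin{equation}
Q_i=m_{B_c}-m_{K^*}-M_i,\qquad x=\sqrt\epsilon,\qquad y_i=\sqrt{Q_i+\epsilon},\qquad N=\frac{\pi w}{2\sqrt{2\mu}} .
\end{equation}
In the stable channels $i=1,3$, Eq.~(\ref{eq:shape}) reduces to $W_1s_i^2k_i/(k_i^2+\gamma^2)$. With the integral
\begin{equation}
\int_0^{Q_i}du\,\frac{\sqrt{u(Q_i-u)}}{u+\epsilon}=\frac\pi2\,(y_i-x)^2,
\end{equation}
the continuum and molecular rates become
\begin{equation}
\Gamma_i^{\rm cont}=Ns_i^2(y_i-x)^2,\qquad \Gamma(B_c\to K^*T_a)=4Ns_a^2\,x\,y_a .
\label{eq:rates}
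\end{equation}
The ratio of the two molecular rates is free of hadronic parameters:
\begin{equation}
R\equiv\frac{Br(B_c\to K^*T_{\eta_cD^*})}{Br(B_c\to K^*T_{J/\psi D^*})}=\frac12\sqrt{\frac{Q_2+\epsilon}{Q_3+\epsilon}} .
\label{eq:R}
\end{equation}

The constant $N$ can be eliminated in favor of the measured sum
\begin{equation}
{\cal B}_\psi=Br(B_c^+\to J/\psi D^{*+}K^{*0})+Br(B_c^+\to J/\psi D^+K^{*0}).
\end{equation}
This sum contains the two continua and the decay $T_3\to J/\psi D$, whose branching fraction we call $\beta$. The contribution of $T_2\to J/\psi D$ vanishes as $\delta\to0$, because $\eta_c$ decay dominates the width of $T_2$. Let $f_S$ be the ratio of these leading terms to the full ${\cal B}_\psi$, so that $f_S=1$ at leading order. Then
\begin{equation}
Br(B_c^+\to K^{*0}T_a^+)=f_S\,{\cal B}_\psi\;
\frac{16\,s_a^2\,x\,y_a}{2(y_3-x)^2+(y_1-x)^2+8\beta\,x\,y_3}.
\label{eq:abs}
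\end{equation}
Isospin symmetry gives the same rates for $K^{*+}T_a^0$.

\subsubsection{Decay of the molecular states}

The pole of $T_a$ lies at $E_a=M_a-i\Gamma_a^c/2-\kappa_a^2/2\mu$, so its width is $\Gamma_a^c+(2/\mu)\,{\rm Re}\,\kappa_a\,{\rm Im}\,\kappa_a$. Equation~(\ref{eq:pole}) gives $\kappa_a=\gamma+s_a^2\delta+s_a^2\delta^2h_a+O(\delta^3)$. Hence
\begin{align}
m(T_a)&=M_a-\frac{\gamma^2}{2\mu}-s_a^2\,\frac{\gamma\delta}{\mu}+O(\delta^2),\label{eq:mass}\\
\Gamma(T_a)&=\Gamma_a^c+\frac{2\gamma\,\delta^2}{\mu}\,s_a^2\sum_{i\ne a}\frac{s_i^2\,\rho_i}{|\kappa_i-\gamma|^2}+O(\delta^3).
\label{eq:width}
\end{align}
In the sum, $\kappa_i$ is evaluated at $E=M_a-i\Gamma_a^c/2-\epsilon$. At this order, the mass of $T_3$ and its width $\Gamma_*\equiv\Gamma(T_3)$ determine the widths of the other five states. They also determine the masses, up to the sign of $\delta$.

The decay pattern of $T_3$ needs no expansion in $\delta$, since the factor $|1-\delta h|^2$ in Eq.~(\ref{eq:shape}) is common to all channels. At the peak,
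\begin{equation}
r\equiv\frac{\Gamma(T_3\to J/\psi D)}{\Gamma(T_3\to\eta_cD^*)}
=\frac{\rho_1\,|\kappa_2-\gamma_1|^2}{\rho_2\,|\kappa_1-\gamma_1|^2},\qquad \beta=\frac{r}{1+r}.
\label{eq:r}
\end{equation}
For a stable $\eta_c$, this is $k_1(k_2^2+\gamma_1^2)/[k_2(k_1^2+\gamma_1^2)]$, which is monotonic in $\gamma_1^2$. It then lies between $k_2/k_1$ and $k_1/k_2$ for all couplings. At $\epsilon=5$ MeV this interval is $0.89$--$1.12$.

Eliminating $\delta$ between Eqs.~(\ref{eq:mass}) and (\ref{eq:width}) gives the distance from the $T_3$ peak to the dip:
\begin{equation}
[m_{2^+}-m(T_3)]^2=E_0\,\Gamma_*,\qquad
E_0=\frac{\gamma}{\mu}\bigg[\sum_{i=1,2}\frac{\rho_i}{|\kappa_i-\gamma|^2}\bigg]^{-1}.
\label{eq:dip}
\end{equation}

\section{Numerical analysis}
\label{sec:num}

We use the thresholds of Table~\ref{tab:ch}, together with $\mu=1.20$ GeV, $\Gamma_{\eta_c}=30.5$ MeV, $m_{B_c}=6274.5$ MeV and $m_{K^{*0}}=895.6$ MeV~\cite{PDG}. Then $Q_{1,2,3}=412.3$, $384.5$ and $271.7$ MeV. The $K^*$ is treated as narrow. LHCb measured~\cite{LHCbBc}
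\begin{align}
Br(J/\psi D^0K^+)/Br(J/\psi\pi^+)&=0.432\pm0.136\pm0.028,\nonumber\\
Br(J/\psi D^{*+}K^{*0})/Br(J/\psi D^0K^+)&=2.10\pm1.08\pm0.34,\nonumber\\
Br(J/\psi D^{+}K^{*0})/Br(J/\psi D^0K^+)&=0.63\pm0.39\pm0.08 .
\end{align}
We combine these with $Br(J/\psi\pi^+)/Br(J/\psi\mu^+\nu)=0.0469(28)(46)$~\cite{LHCbSL} and the lattice result $Br(J/\psi\mu^+\nu)=0.0150(15)$~\cite{HPQCD}. The $J/\psi D^0K^+$ yield cancels in the product, so the statistical errors are those of the two $K^*$ yields, $7.8\pm3.2$ and $3.9\pm2.1$ events. We obtain
\begin{equation}
{\cal B}_\psi=(8.3\pm3.3)\times10^{-4}.
\end{equation}
Substitution into the formulas above gives Tables~\ref{tab:pro} and \ref{tab:dec}.

\begin{table}[h]
\caption{$Br(B_c^+\to K^{*0}T^+)$ for the $1^+$ molecules, in units of $10^{-4}$, with $\epsilon$ in MeV. Our branching ratios are to be multiplied by $f_S$ and share a 40\% error from ${\cal B}_\psi$. Both factors cancel in $R$.}
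\label{tab:pro}
\begin{tabular}{c|ccc|ccc}\hline\hline
&\multicolumn{3}{c|}{this work}&\multicolumn{3}{c}{Ref.~\cite{LXS}}\\
&\ $\epsilon=5$\ &\ $\epsilon=10$\ &\ $\epsilon=20$\ &\ $\epsilon=5$\ &\ $\epsilon=10$\ &\ $\epsilon=20$\\\hline
$T_{J/\psi D^*}$&2.8&4.0&5.8&0.025&0.042&0.082\\
$T_{\eta_cD^*}$&1.7&2.4&3.4&0.46&0.62&1.13\\
$T_{J/\psi D}$&1.7&2.5&3.6&--&--&--\\\hline
$R$&0.59&0.59&0.59&19&15&14\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Widths of the spin partners in terms of the width $\Gamma_*$ of the $1^+$ $J/\psi D^*$ molecule, from Eq.~(\ref{eq:width}). The last two rows follow from Eqs.~(\ref{eq:r}) and (\ref{eq:dip}).}
\label{tab:dec}
\begin{tabular}{c|ccc}\hline\hline
&$\epsilon=5$ MeV&$\epsilon=10$ MeV&$\epsilon=20$ MeV\\\hline
$\eta_cD\ (0^+)$&\ $\Gamma_{\eta_c}-0.02\,\Gamma_*$\ &\ $\Gamma_{\eta_c}-0.02\,\Gamma_*$\ &\ $\Gamma_{\eta_c}-0.03\,\Gamma_*$\\
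$J/\psi D\ (1^+)$&$0.25\,\Gamma_*$&$0.31\,\Gamma_*$&$0.43\,\Gamma_*$\\
$\eta_cD^*\ (1^+)$&$\Gamma_{\eta_c}+0.31\,\Gamma_*$&$\Gamma_{\eta_c}+0.23\,\Gamma_*$&$\Gamma_{\eta_c}+0.11\,\Gamma_*$\\
$J/\psi D^*\ (0^+)$&$0.53\,\Gamma_*$&$0.54\,\Gamma_*$&$0.55\,\Gamma_*$\\
$J/\psi D^*\ (2^+)$&0&0&0\\\hline
$\Gamma_*/\delta^2$ ($10^{-4}$ MeV$^{-1}$)&0.82&1.15&1.57\\
$r$&0.88&0.87&0.86\\
$E_0$ (MeV)&25&36&53\\\hline\hline
\end{tabular}
\end{table}

\begin{itemize}
\item The production hierarchy of Ref.~\cite{LXS} is reversed: $T_{J/\psi D^*}$ is the more abundant state. At $\epsilon=5$ MeV and $|\delta|\le43$ MeV, the first-order terms of Eq.~(\ref{eq:Z}) change $R$ by about 3\% at most.

\item The selection rule is broken by heavy-quark spin flips and hard-gluon corrections, and by the smaller penguin and annihilation amplitudes. The recoil momentum is $p\simeq0.7$--$0.85$ GeV, so we expect a relative $S_{cc}=1$ amplitude $\xi\sim p/2m_c\approx0.3$. For the least favorable orientation of such an admixture, the Appendix gives $0.09<R<2.4$ at equal binding energies. Reaching $R=14$ would require $\xi>0.6$.

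\item The absolute rates are estimates, because we have not calculated the corrections to $f_S=1$. To gauge them, we add a flat background by replacing $1/(k_i^2+\gamma^2)$ with $1/(k_i^2+\gamma^2)+1/\Lambda_b^2$. This adds $\mu(2Q_3^2+Q_1^2)/2\Lambda_b^2$ to the denominator of Eq.~(\ref{eq:abs}), which corresponds to
\begin{equation}
f_S\simeq\big[1+(0.47\ {\rm GeV}/\Lambda_b)^2\big]^{-1}.
\end{equation}
A hadronic scale $\Lambda_b=0.5$--$1$ GeV gives $f_S=0.5$--$0.8$. The $T_{J/\psi D^*}$ rate of Ref.~\cite{LXS} would need $f_S\approx0.01$, or $\Lambda_b\approx50$ MeV. Strong $D^{(*)}K^*$ resonances could lower $f_S$, and a Dalitz analysis would measure it.

\item Equation~(\ref{eq:rates}) predicts $Br(J/\psi DK^*)/Br(J/\psi D^*K^*)=1.1$--$1.7$, including the $T_3$ peak. The measured central value is 0.3, which is $1.6$--$1.8$ standard deviations lower given the errors of the two yields. Normalizing to $J/\psi D^*K^*$ alone would change the first entry of Table~\ref{tab:pro} from 2.8 to 4.6. Normalizing to $J/\psi DK^*$ alone would change it to 1.2, still about fifty times the earlier value.

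\item For $\Gamma_*\lesssim1$ MeV we find $\Gamma(T_{\eta_cD^*})\simeq31$ MeV. The 6.8 MeV of Ref.~\cite{LXS} does not contain the inclusive decay of the constituent $\eta_c$. The two-body widths differ as well. Setting $\Gamma_{\eta_c}=0$ in Eq.~(\ref{eq:width}) gives $\Gamma(T_{\eta_cD^*}\to J/\psi D)/\Gamma_*=0.49$, $0.44$ and $0.31$ for the three binding energies, where Ref.~\cite{LXS} has 30, 21 and 12. We also find $r\simeq0.87$ in place of $1.6$--$1.7$.

\item The best search channel is $B_c^+\to K^{(*)}J/\psi D$, with a narrow peak near 5.10 GeV in the $J/\psi D$ mass. At leading order this peak holds 30\%, 40\% or 52\% of the $J/\psi D^+K^{*0}$ events for $\epsilon=5$, 10 or 20 MeV. For $\epsilon=5$ MeV and $\Gamma_*=0.115$ MeV, the dip of Eq.~(\ref{eq:zero}) lies 1.7 MeV from the peak.

\item The relative momenta in $T_3$ decay are about 0.55 GeV. Range corrections to the coefficients of $\Gamma_*$ in Table~\ref{tab:dec}, and to the position and depth of the dip, may therefore be sizable. The selection rule does not depend on the range. We have also omitted $D$ waves, short-distance $c\bar c$ annihilation between the two mesons, and the decays of the bound $J/\psi$ and $D^*$. These matter for widths below about 1 MeV, and the last two would reduce $\beta$. Setting $\beta=0$ raises the branching ratios in Table~\ref{tab:pro} by 20--50\%.
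\end{itemize}

\section{Conclusions}
\label{sec:con}

In the heavy-quark limit, $B_c$ decays produce the $cc\bar c\bar q$ system with its two charm quarks in a spin singlet. This rule leads to the cutoff-independent line shapes (\ref{eq:shape}), which describe production and decay together. The tensor molecule is not produced, and its mass appears as a zero in the scalar and axial spectra.

The theory does not decide whether the molecules exist, and it takes the mass and width of one of them as input. A narrow $T_{J/\psi D^*}$ implies five spin partners. Among them, $T_{\eta_cD^*}$ is about 31 MeV wide and is produced with a $K^*$ at 0.59 times the rate of $T_{J/\psi D^*}$. With the LHCb normalization, the leading-order estimate of the latter branching ratio is $(3\text{--}6)\times10^{-4}$. A moderately larger $B_c^+\to J/\psi D^+K^{*0}$ sample could therefore test the molecular hypothesis.

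\appendix
\section{Auxiliary results}

{\it A narrow state requires small $\delta$.} Let the $J=1$ amplitude have a pole at $E=M_3-\epsilon-i\Gamma_*/2$ above the two lower thresholds, with $\epsilon,\Gamma_*>0$. There ${\rm Im}\,\kappa_3$, $\rho_1$ and $\rho_2$ are positive, so no $\kappa_i$ equals $\gamma_1$. The pole condition is $h=1/\delta$, which implies ${\rm Im}\,h=0$. Put $z=\kappa_3-\gamma_1$ and $d=\max_{i=1,2}|\kappa_i-\kappa_3|$. The triangle inequality gives
\begin{equation}
\frac{{\rm Im}\,\kappa_3}{2|z|^2}=\sum_{i=1,2}\frac{\rho_i}{4|\kappa_i-\gamma_1|^2}\ \ge\ \frac{\rho_1+\rho_2}{4(d+|z|)^2}.
\end{equation}
We also have $1/\delta=1/(2z)+h_3$, with $|h_3|\le\omega\equiv(\rho_1^{-1}+\rho_2^{-1})/4$. Defining $\tau^2=2\,{\rm Im}\,\kappa_3/(\rho_1+\rho_2)$, we obtain
\begin{equation}
|z|\le z_0\equiv\frac{\tau d}{1-\tau},\qquad
|\delta|\le\frac{2z_0}{1-2\omega z_0},\qquad
\gamma_1\ge{\rm Re}\,\kappa_3-z_0,
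\end{equation}
provided the denominators are positive. These bounds depend only on the pole position and the meson parameters. For $\epsilon=5$ MeV and $\Gamma_*=0.115$ MeV, one has $\tau=0.034$, $d=582$ MeV and $z_0=20.6$ MeV, which gives the values quoted in Sec.~\ref{sec:mol}. For $\Gamma_*=1$ MeV, the bounds are $|\delta|\le150$ MeV and $\gamma_1\ge43$ MeV.

{\it Finite range.} Replace $g_0$ and $g_1$ by arbitrary short-range $S$-wave potentials $U_0$ and $U_1$, and the source by $\phi({\bf r})\,s$. The driven Schr\"odinger equation for the outgoing wave is equivalent to
\begin{equation}
\Psi_i=s_i\Big(E-M_i+\frac i2\Gamma_i^c+\frac{\nabla^2}{2\mu}-U_1+i0\Big)^{-1}\chi,\qquad
\chi=\phi+(U_0-U_1)\,s^T\Psi .
\end{equation}
The function $\chi$ is the same for all channels. At fixed $E$, the flux in a stable open channel is therefore $s_i^2$ times a single function of $k_i$. At the $T_3$ mass, $k_1$ and $k_2$ differ by only 12--14\%, so $r\approx1$ unless that function varies rapidly. For $U_0=U_1$, all molecules share one wave function $\varphi$, and the residues are $s_a^2|\langle\varphi|\phi\rangle|^2$. The ratios (\ref{eq:112}) then hold for the residues at any range.

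{\it Triplet admixture.} Let the $J=1$ source be $s+t$, with $s^Tt=0$ and $|t|=\xi$. For $\delta\to0$ we have $R=|\lambda|^2y_2/y_3$, where $\lambda=(s_2+t_2)/(s_3+t_3)$. The vector $v=(0,1,-\lambda)$ satisfies $v^Ts=-v^Tt$. The Cauchy--Schwarz inequality in the plane orthogonal to $s$ gives $|v^Ts|^2\le\xi^2(|v|^2-|v^Ts|^2)$. Since $|v^Ts|\ge\big||\lambda|/\sqrt2-1/2\big|$, it follows that
\begin{equation}
\frac{(|\lambda|/\sqrt2-1/2)^2}{1+|\lambda|^2}\le\frac{\xi^2}{1+\xi^2}.
\end{equation}
The left side grows as $|\lambda|$ moves away from $1/\sqrt2$. Thus $\xi\le0.3$ implies $0.08<|\lambda|^2<2$, and $|\lambda|^2\ge11.5$ requires $\xi>0.6$.

{\it Inputs to Table~\ref{tab:dec}.} For $\epsilon=5$ MeV one has $\gamma=109.5$ MeV. The values of $\kappa_i$ entering Eq.~(\ref{eq:width}), in MeV, are
\begin{align}
J/\psi D\ (1^+):&\quad \kappa_2=287.7-63.6i,\quad \kappa_3=591.1,\nonumber\\
\eta_cD^*\ (1^+):&\quad \kappa_1=-74.5-245.5i,\quad \kappa_3=532.8+34.3i,\nonumber\\
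J/\psi D^*\ (1^+):&\quad \kappa_1=-570.5i,\quad \kappa_2=35.9-509.9i,\nonumber\\
\eta_cD\ (0^+):&\quad \kappa_{J/\psi D^*}=787.8+23.2i,\nonumber\\
J/\psi D^*\ (0^+):&\quad \kappa_{\eta_cD}=23.7-772.5i .
\end{align}

\end{document}
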